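\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}

\title{The Price of Reliability for Light Spanners\\ in General Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanner is \emph{$\nu$-reliable} if, after any set $B$ of points fails, it still approximates the distances among all the other points except for $\nu|B|$ of them. Without failures, lightness about $n^{1/k}$ is attained at stretch about $2k-1$, which is optimal under the girth conjecture. The oblivious reliable spanners of Filtser, Gitlitz and Neiman need stretch $12k+\eps$ for this lightness. We ask how much of the loss is necessary.

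For every fixed odd $k$, we construct an oblivious $\nu$-reliable $(2k-1)(1+\eps)$-spanner with lightness $n^{1/k}$ and size $n^{1+1/k}$, up to factors polynomial in $\log n$, $1/\eps$ and $1/\nu$. If $\nu$ may be polylogarithmic, this holds for every $k$. At stretch $O(\log n)$ we reduce the lightness from $\tilde O(\nu^{-2}\log^4n)$ to $\tilde O(\nu^{-2}\log n)$, which is optimal up to lower order terms.

We also prove that reliability is not always free. For some $\nu=n^{-o(1)}$, every oblivious $\nu$-reliable spanner of stretch below $5$ needs $n^{2-o(1)}$ edges and lightness $n^{1-o(1)}$, so our first result is false for $k=2$. Deterministic reliable spanners miss the girth bound for every fixed $k\ge2$: stretch $2k-1$ requires $n^{1+1/(k-1)-o(1)}$ edges. Both lower bounds are unconditional.
\end{abstract}

\tableofcontents

\section{Introduction}
A \emph{$t$-spanner} of an $n$-point metric space $(X,d)$ is a weighted graph $H$ on $X$ whose distances lie between $d$ and $t\cdot d$. Its \emph{size} is its number of edges, and its \emph{lightness} is its weight divided by the weight of a minimum spanning tree (MST) of $X$. Every metric has a $(2k-1)(1+\eps)$-spanner with size $O(n^{1+1/k})$ and lightness $O_\eps(n^{1/k})$ \cite{ADDJS93,CW18}. We call this tradeoff the \emph{girth bound}, since Erd\H{o}s' girth conjecture implies that it is optimal.

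Such a spanner may be destroyed by the failure of one point. Reliable spanners, which originate in the work of Bose, Dujmovi\'c, Morin and Smid \cite{BDMS13} and of Buchin, Har-Peled and Ol\'ah \cite{BHO19,BHO20}, keep the damage proportional to the number of failures, however large it is.

\begin{definition}[Reliable spanner]
Let $\nu>0$, and let $H$ be a weighted graph on $X$ with $d_H\ge d$. A \emph{faulty extension} of an \emph{attack} $B\subseteq X$ is a set $B^+\supseteq B$ such that $d_{H\setminus B}(u,v)\le t\cdot d(u,v)$ whenever $u,v\notin B^+$. The graph is a \emph{deterministic $\nu$-reliable $t$-spanner} if each attack has a faulty extension with $|B^+|\le(1+\nu)|B|$. A distribution over such weighted graphs is an \emph{oblivious $\nu$-reliable $t$-spanner} if, for each attack, faulty extensions can be chosen so that $\E|B^+|\le(1+\nu)|B|$. Bounds on its size and lightness refer to every graph in the support.
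\end{definition}

Har-Peled, Mendel and Ol\'ah \cite{HMO21} gave the first reliable spanners for general metrics, and Filtser and Le \cite{FL22} obtained oblivious ones with $\tilde O(n^{1+1/k})$ edges and stretch $8k+\eps$. Lightness was first studied by Filtser, Gitlitz and Neiman \cite{FGN24}. They showed that deterministic reliable spanners cannot be light, and that oblivious ones need lightness $\Omega(\nu^{-2}\log(\nu n))$ even on a path. For general metrics they obtained lightness about $n^{1/k}$ at stretch $12k+\eps$. The constant in the stretch matters here: at equal stretch, their lightness is roughly the sixth power of the girth bound.

This leaves a basic question. Does reliability change the tradeoff between stretch, size and lightness in general metrics?

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|l|}\hline
Stretch & Lightness & Size & Setting & Ref.\\\hline
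$8k+\eps$ & -- & $n^{1+1/k}\cdot\star$ & any $\nu$ & \cite{FL22}\\
$12k+\eps$ & $n^{1/k}\cdot\star$ & $n^{1+1/k}\cdot\star$ & any $\nu$ & \cite{FGN24}\\
$(2k-1)(1+\eps)$ & $n^{1/k}\cdot\star$ & $n^{1+1/k}\cdot\star$ & any $\nu$, fixed odd $k$ & Thm.~\ref{thm:odd}\\
$(2k-1)(1+\eps)$ & $n^{1/k}\cdot\star$ & $n^{1+1/k}\cdot\star$ & $\nu=\eps^{-1}\polylog(n)$ & Thm.~\ref{thm:all}\\\hline
$O(\log n)$ & $\tilde O(\nu^{-2}\log^4n)$ & $n\cdot\tilde O(\nu^{-2}\log^3n)$ & any $\nu$ & \cite{FGN24}\\
$O(\log n)$ & $\tilde O(\nu^{-2}\log n)$ & $n\cdot\tilde O(\nu^{-2})\cdot *$ & any $\nu$ & Thm.~\ref{thm:log}\\\hline
$<5$ & $\ge n^{1-o(1)}$ & $\ge n^{2-o(1)}$ & $\nu=n^{-o(1)}$ & Thm.~\ref{thm:lower}\\
$<2k+1$ & -- & $\ge n^{1+\frac1{k-1}-o(1)}$ & same $\nu$, deterministic & Thm.~\ref{thm:lower}\\\hline
\end{tabular}
\caption{\small Reliable spanners for general metrics, oblivious except in the last row. Here $\star$ denotes $\poly(\log n,1/\eps,1/\nu)$ and $*$ denotes $\poly(\log\log n)$.}\label{tab}
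\end{table}

\subsection{Our Results}
Table~\ref{tab} compares our bounds with the earlier ones.

\paragraph{Reaching the girth bound.} For odd $k$, reliability does not affect the exponent of either the size or the lightness.

\begin{theorem}\label{thm:odd}
For every odd $k$ and $\eps,\nu\in(0,1)$, every $n$-point metric has an oblivious $\nu$-reliable $(2k-1)(1+\eps)$-spanner with size $n^{1+1/k}\cdot\Gamma$ and lightness $n^{1/k}\cdot\Gamma$, where $\Gamma=\big(\frac{\log n}{\eps\nu}\big)^{O(2^k)}$.
\end{theorem}

If a polylogarithmic number of points may be lost per failure, then the parity condition disappears and the overhead becomes uniform in $k$.

\begin{theorem}\label{thm:all}
For every integer $1\le k\le\log n$ and $\eps\in(0,1)$, every $n$-point metric has an oblivious $O(\eps^{-1}\log^7n)$-reliable $(2k-1)(1+\eps)$-spanner with size $\eps^{-1}n^{1+1/k}\,\polylog(n)$ and lightness $\eps^{-2}n^{1/k}\,\polylog(n)$.
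\end{theorem}

For small $\eps$ the exponent $1/k$ is optimal under the girth conjecture, which is known for $k=2,3,5$ (see \cite{Wen91}). Indeed, take a connected unweighted graph of girth at least $2k+2$ with $\Omega(n^{1+1/k})$ edges, and a spanner of its metric with stretch below $2k+1$. Replacing each spanner edge of length below $2k+1$ by a shortest path must produce every edge of the graph.

\paragraph{Logarithmic stretch.} The best polylogarithmic lightness at stretch $O(\log n)$ was left open in \cite[Appendix B]{FGN24}. We match the lower bound of that paper up to lower order terms.

\begin{theorem}\label{thm:log}
For every $\nu\in(0,1)$, every $n$-point metric has an oblivious $\nu$-reliable $O(\log n)$-spanner with size $O(n\psi)$ and lightness $O(\psi\log n)$, where $\psi=\nu^{-2}(\log\log n)^3\log^2\frac{\log n}{\nu}$.
\end{theorem}

\paragraph{Lower bounds.} The known lower bounds for general metrics are those of ordinary spanners, together with $\Omega(n^{1+1/t})$ edges for deterministic stretch $t$ \cite{HMO21}. These are consistent with reliable spanners always meeting the girth bound. We show that they do not.

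\begin{theorem}\label{thm:lower}
For every large even $n$ there are an $n$-point metric and $\nu=2^{-O(\sqrt{\log n})}$ for which the following hold.
\begin{enumerate}
\item Every oblivious $\nu$-reliable spanner with stretch below $5$ has size $n^2\cdot2^{-O(\sqrt{\log n})}$ and lightness $n\cdot2^{-O(\sqrt{\log n})}$.
\item For fixed $k\ge2$, every deterministic $\nu$-reliable spanner with stretch below $2k+1$ has size at least $n^{1+1/(k-1)}\cdot2^{-O(\sqrt{\log n})}$.
\end{enumerate}
\end{theorem}

Thus, among bounds polynomial in $1/\nu$, the threshold for size $n^{2-\Omega(1)}$ moves from stretch $3$ to stretch $5$. By Theorem~\ref{thm:odd}, the optimal oblivious size drops at this threshold directly from $n^{2-o(1)}$ to $n^{4/3+o(1)}$. For odd $k\ge3$, the two theorems also separate the oblivious and deterministic sizes by a polynomial factor.

\paragraph{What remains open.} We do not know whether Theorem~\ref{thm:odd} holds for even $k\ge4$; applying it with $k+1$ costs an additive $2$ in the stretch. We have not optimized its exponent $O(2^k)$. Finally, Theorem~\ref{thm:lower} uses subconstant $\nu$. Its proof would extend to constant $\nu$ given sufficiently dense Ruzsa--Szemer\'edi graphs with matchings of linear size.

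\subsection{Technical Overview}
The construction of \cite{FGN24} covers the metric by about $n^{1/k}$ ultrametrics and protects each one separately. This doubles the stretch, and since the losses in the different ultrametrics add up, it cubes their number. We do not use such a cover.

\subsubsection{Reliable Hubs}
At one distance scale the metric is an unweighted graph, and we want each edge $uv$ to have a surviving hub $z$ within $k-1$ hops of $u$, with both endpoints joined to $z$. By the minimax theorem we may assume that the joint distribution of the attack and the edge is known. Correlated sampling then shows that the logarithm of the number of hubs per vertex is governed by how much more the edge and the attack reveal about $z$ than a single endpoint does.

Along a random walk of $k$ steps, some step reveals only $\frac1k\log n$ bits about the last vertex. The difficulty is that this vertex may be dead. We let each step carry its own attack, and generate the next step as a conditionally independent copy of the reverse of the previous one. The walk then avoids each attack at all later times of the right parity, and it remains almost Markovian. The parity is the reason that $k$ is odd.

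\subsubsection{Lightness}
To combine the scales, we contract pieces of the MST, so that the graph at each scale is small in proportion to the MST weight. A failed point is charged at only $O(\eps^{-1}\log n)$ scales, whatever the aspect ratio. For Theorem~\ref{thm:log} even this loss is too large. There we draw all hubs from $O(\log\log n)$ laminar families, and bound the weight of all scales together by the entropy of one distribution on $X$.

\subsubsection{Lower Bounds}
Suppose that the pairs at distance $1$ can be split into large induced matchings. The attacker keeps one matching alive. Then all other edges of length $1$ are useless, and a detour with $h$ edges has length at least $2h+1$.

\subsection{Related Work}
For deterministic attacks, \cite{HMO21} obtain stretch $O(k^2)$ with about $n^{1+1/k}$ edges. Elkin and Shabat \cite{ES26} recently constructed new ultrametric covers, and derived oblivious reliable spanners from them through the reduction of \cite{FL22}.

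Several of our tools are borrowed. Paths through one hub are those of Thorup and Zwick \cite{TZ05}. Correlated sampling is used as in \cite{Hol09,BR14}. Conditionally independent copies are familiar from information inequalities \cite{ZY98} and from work on Sidorenko's conjecture \cite{Sze14}. The ball growing in Section~\ref{sec:log} is Awerbuch's \cite{Awe85}, with a charging argument in the spirit of \cite{FRT04}. Ruzsa--Szemer\'edi graphs obstruct the sparsification of matchings in a similar way \cite{GKK12}.

\subsection{Organization}
Section~\ref{sec:pre} contains preliminaries. Section~\ref{sec:hubs} treats a single scale, and Section~\ref{sec:metric} derives Theorems~\ref{thm:odd} and~\ref{thm:all}. Theorem~\ref{thm:log} is proved in Section~\ref{sec:log}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:pre}
Logarithms are binary, $\tilde O(s)$ means $O(s\,\polylog(s))$, and $n$ is assumed to be large. We write $W$ for the MST weight of $X$. Every edge that we construct is weighted by $d$. An \emph{$r$-net} of a set is a maximal subset with pairwise distances greater than $r$. Since $X$ has a tour of length at most $2W$, an $r$-net with at least two points has at most $2W/r$ points.

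Entropy and mutual information are denoted by $\Ent$ and $\I$. Besides the chain rule and data processing, we use two standard facts. For random variables $A,Y$ and any distribution $R$,
\begin{equation}\label{eq:var}
\I(A;Y)\le\E\log\frac{\Pr[Y\mid A]}{R(Y)}.
\end{equation}
For distributions $p,a$, the inequality $p\log(a/p)\le a$ gives, with $\log^+=\max\{\log,0\}$,
\begin{equation}\label{eq:plus}
\sum_zp(z)\log^+\frac{p(z)}{a(z)}\le1+\sum_zp(z)\log\frac{p(z)}{a(z)}.
\end{equation}

A \emph{hierarchy} $\cT$ is a laminar family of nonempty subsets of $X$ that contains $X$ and all singletons. We view it as a rooted tree in which $C$ has $\deg(C)$ children, and put $\cost(\cT)=\sum_{C\in\cT}\deg(C)\,\diam(C)$. The next lemma is the sampling argument of \cite[Section 3]{FGN24}. We include a short proof.

\begin{lemma}\label{lem:sample}
For every hierarchy $\cT$ and $\nu\in(0,1]$, there are random nonempty sets $Z_C\subseteq C$, for $C\in\cT$, of size at most $\ell=O(\nu^{-1}\log\frac{\log n}\nu)$, with the following property. Given $B\subseteq X$, call $u$ \emph{safe} if $Z_C\not\subseteq B$ for all $C\ni u$. Then the expected number of unsafe points is at most $(1+\nu)|B|$.
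\end{lemma}
\begin{proof}
Let $\beta=\nu/8$, and put $C$ in class $\lfloor\log_{1+\beta}|C|\rfloor$. A set cannot contain two disjoint sets of its own class. Hence $C$ contains a unique minimal set $f(C)$ of its class, and $|C|<(1+\beta)|f(C)|$. Draw $\ell$ independent uniform points from each such minimal set, and let $Z_C$ be the sample of $f(C)$.

Call $C$ \emph{swamped} if $|C\cap B|>(1-2\beta)|C|$. The maximal swamped sets are disjoint, so they cover at most $|B|/(1-2\beta)\le(1+\nu/2)|B|$ points. Suppose that $C$ is not swamped, and let $Y=f(C)$. Then $\phi=|Y\cap B|/|Y|\le1-\beta$, and the sample of $Y$ lies in $B$ with probability $\phi^\ell\le\phi e^{-\beta(\ell-1)}$. The sets that use this sample cover at most $2|Y|$ points. The minimal sets of one class are disjoint, so each class contributes at most $2|B|e^{-\beta(\ell-1)}$ further unsafe points in expectation. There are $O(\beta^{-1}\log n)$ classes, so the total is at most $\nu|B|/2$ for a suitable $\ell$.
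\end{proof}

Note that all points of $B$ are unsafe. To \emph{link} $C,C'\in\cT$ means to add all edges between $Z_C$ and $Z_{C'}$. The \emph{skeleton} of $\cT$ links every set to its children. It has at most $2n\ell^2$ edges and weight at most $\ell^2\cost(\cT)$. A safe point $u\in C$ can climb the skeleton through surviving samples. So it reaches each point of $Z_C\setminus B$ by a path that avoids $B$ and has length at most
\begin{equation}\label{eq:climb}
\sum_{C'\in\cT:\ u\in C'\subseteq C}\diam(C').
\end{equation}

\section{Reliable Hubs in Unweighted Graphs}\label{sec:hubs}
In this section $G=(V,E)$ is a connected unweighted graph on $N\ge2$ vertices. The vertices have positive integer masses $m(x)$, with total $m(V)\le n$. Let $F$ be a set of pairs of vertices, each pair at distance at most $k$. We say that $F$ \emph{serves} an edge $uv$ under $D\subseteq V$ if there is $z\notin D$ with $d_G(u,z)+d_G(z,v)\le2k-1$, such that each of $u,v$ either equals $z$ or is paired with $z$ in $F$. Our goal is the following lemma.

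\begin{lemma}\label{lem:main}
Suppose that one of the following holds, with suitable absolute constants:
\begin{enumerate}
\item[(a)] $k$ is odd, $\gamma\in(0,1)$ and $\Psi=(\gamma^{-1}\log n)^{O(2^k)}$;
\item[(b)] $k$ is arbitrary, $\gamma=\Theta(\log^6n)$ and $\Psi=O(\log^5n)$.
\end{enumerate}
Then there is a random set $F$ of at most $\Psi N^{1+1/k}$ pairs with this property. For each $D\subseteq V$ there is $S\subseteq V$ with $m(S)\le\gamma\,m(D)$ such that, with probability at least $1-n^{-10}$, every edge disjoint from $D\cup S$ is served under $D$. For $D=\emptyset$ the probability is $1$.
\end{lemma}

\subsection{Reduction to an Information Bound}
\begin{definition}
A \emph{threat} is a distribution $\mu$ of triples $(u,v,D)$, with $uv\in E$ and $u,v\notin D$, that is invariant under exchanging $u$ and $v$ and satisfies
\begin{equation}\label{eq:threat}
\mu(u=x\mid D)\le\frac{m(x)}{\gamma\,m(D)}\qquad\text{for all $x$ and all $D\ne\emptyset$ in its support.}
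\end{equation}
A \emph{$(\Lambda,T)$-hub} for $\mu$ is a random tuple $(u,v,D,z)$ such that the law of $(u,v,D)$ is pointwise at most $\Lambda\mu$, the bound $d_G(u,z)\le k-1$ always holds, and
\[
\I(z;u,D\mid v)+\I(z;v,D\mid u)\le T-2,\qquad\Pr[z\in D]\le\frac1{2(T+1)}.
\]
\end{definition}

\begin{lemma}\label{lem:reduce}
If every threat has a $(\Lambda,T)$-hub, then a random set of $O(2^TT^2\Lambda N\log n)$ pairs has the property in Lemma~\ref{lem:main}.
\end{lemma}
\begin{proof}
\emph{One threat.} Fix $\mu$ and its hub. Let $p(z\mid u,v,D)$, $a(z\mid v)$ and $b(z\mid u)$ be the conditional laws of $z$, taken to be zero when the condition has probability zero. By \eqref{eq:plus},
\[
\E\big[\log^+(p/a)+\log^+(p/b)\big]\le T.
\]
Put $L=2^{T+1}$, and call a tuple \emph{good} if $z\notin D$ and $0<p\le L\min\{a,b\}$. By Markov's inequality, the hub is good with probability at least $\frac1{T+1}-\frac1{2(T+1)}=\frac1{2(T+1)}$.

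Give each vertex $z$ an independent uniform number $\xi_z\in(0,1)$. Put $\{x,z\}$ in $F$ if $\xi_z\le L\max\{a(z\mid x),b(z\mid x)\}$. All these pairs are at distance at most $k$, and $\E|F|\le2LN$. Fix $(u,v,D)$, and let $g$ be the total $p$-mass of its good vertices $z$. With probability at least $1-e^{-g}\ge g/2$, one of them has $\xi_z\le p(z\mid u,v,D)$, and then $uv$ is served under $D$. Over the choice of both $F$ and the triple, service therefore has probability at least $\frac1{4(T+1)}$.

Call $F$ \emph{small} if $|F|\le16LN(T+1)$. This fails with probability at most $\frac1{8(T+1)}$. So some fixed small $F$ serves the hub's triple with probability at least $\frac1{8(T+1)}$. It then serves a triple drawn from $\mu$ with probability at least $p_0=\frac1{8\Lambda(T+1)}$.

\emph{All threats.} After multiplication by $\mu(D)$, condition \eqref{eq:threat} is linear, so the threats form a polytope. By the minimax theorem, a single distribution $\mathcal F$ over small sets achieves service probability $p_0$ against every threat.

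Fix $D$, and let $E_D$ consist of the edges disjoint from $D$ that $\mathcal F$ serves under $D$ with probability less than $p_0$. Choose $y:E_D\to\mathbb R_{\ge0}$ with maximum sum $|y|$, subject to $\sum_{e\ni x}y_e\le m(x)$ for all $x$. The set $S$ of vertices where equality holds meets every edge of $E_D$, and $m(S)\le2|y|$. Suppose that $2|y|>\gamma\,m(D)$. Draw an edge with probability proportional to $y$ and orient it at random. Together with $D$, this gives a threat that is served with probability less than $p_0$, a contradiction. Hence $m(S)\le\gamma\,m(D)$.

Take the union of $\lceil12\ln n/p_0\rceil$ independent samples from $\mathcal F$. It serves all the edges disjoint from $D\cup S$ with probability at least $1-n^{-10}$. Finally, add to it one fixed outcome that succeeds for $D=\emptyset$.
\end{proof}

\subsection{Hubs for Odd $k$}
We now prove case (a). Given a threat, group the values of $m(D)$ into $\{0\}$ and the ranges $[2^i,2^{i+1})$, and condition on the most likely group. The result is again a threat, which we call $\mu$, and it is at most $\Lambda=\log n+2$ times the original one. Let $\pi$ be the law of an endpoint under $\mu$.

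We first hide the attack inside a larger set that says little about the endpoint.

\begin{claim}\label{cl:label}
Let $(x,D)$ be distributed as $(u,D)$ under $\mu$. From $(x,D)$ one can generate a random list $Y$ of sets, called a \emph{label}, such that $D$ occurs in $Y$, no set in $Y$ contains $x$, and $\I(x;Y)\le c=O(\log(\gamma^{-1}\log n))$.
\end{claim}
\begin{proof}
For a vertex $x$, let $q(x)$ be the probability that a set drawn from the $D$-marginal of $\mu$ contains it. Let $t=t(x)\ge1$ be the least power of two with $1/t\le4(q(x)+1/n)$. There are at most $\log n+1$ possible values of $t$. If $t\ge2$ then $t\,q(x)<1/2$, so in all cases $(1-q(x))^{t-1}\ge1/2$.

Form $Y=(D^1,\dots,D^t)$ by placing $D$ in a uniform position. Fill the other positions with independent samples from the $D$-marginal, each conditioned on not containing $x$. Writing $\mu(x\mid D)$ for $\mu(u=x\mid D)$, we have
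\[
\Pr[Y\mid x]\le2\,Q\prod_{j=1}^t\mu(D^j),\qquad\text{where}\quad Q=\frac1t\sum_{j=1}^t\frac{\mu(x\mid D^j)}{\pi(x)}.
\]
Given $x$, the ratio for an added set has expectation $1/(1-q(x))\le2$. So the added sets contribute at most $2$ to $\E Q$. If the chosen group is $[M,2M)$, then by \eqref{eq:threat} the set $D$ itself contributes at most
\[
\sum_{x\in V}4\left(\frac{q(x)\,m(x)}{\gamma M}+\frac1n\right)\le\frac{4\,\E[m(D)]}{\gamma M}+4\le\frac8\gamma+4.
\]
If the group is $\{0\}$, then $q=0$ and the contribution is at most $4$. Apply \eqref{eq:var}, where $R$ chooses $t$ uniformly among its possible values and then draws $t$ independent sets. By Jensen's inequality, $\I(x;Y)\le\log\big(2(\log n+1)(6+8/\gamma)\big)$.
\end{proof}

\paragraph{Construction.} We define a walk $x_0,\dots,x_{k+1}$, in which step $j$ carries an attack $D_j$. Write $Y_{<j}=(Y_1,\dots,Y_{j-1})$. Draw $(x_0,x_1,D_1)$ from $\mu$. Then, for $j=1,\dots,k$:
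\begin{enumerate}
\item Generate a label $Y_j$ from $(x_j,D_j)$, using fresh randomness.
\item Draw $(x_{j+1},D_{j+1})$ from the conditional law of $(x_{j-1},D_j)$ given $(x_j,Y_{<j})$, using fresh randomness.
\end{enumerate}
By construction,
\begin{equation}\label{eq:copy}
(x_{j+1},x_j,D_{j+1},Y_{<j})\quad\text{and}\quad(x_{j-1},x_j,D_j,Y_{<j})\quad\text{have the same law.}
\end{equation}
Since $\mu$ is symmetric, every triple $(x_{j-1},x_j,D_j)$ has law $\mu$. In particular, consecutive vertices are adjacent.

\paragraph{Survival.} The vertex $x_i$ lies in no set of $Y_i$. For $i<j$, if $x_{j-1}$ almost surely lies in no set of $Y_i$, then by \eqref{eq:copy} the same holds for $x_{j+1}$. Since $D_i$ occurs in $Y_i$, almost surely
\begin{equation}\label{eq:alive}
x_l\notin D_i\qquad\text{whenever $l\ge i$ and $l-i$ is even.}
\end{equation}

\paragraph{The walk is almost Markovian.} Let $\cP_j=(x_0,\dots,x_j,D_1,\dots,D_j)$ be the past at time $j$, and let $\eta=2^kc$.

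\begin{claim}\label{cl:markov}
For $0\le j\le l\le k+1$, we have $\Ent(x_l\mid x_j)\le\Ent(x_l\mid\cP_j)+\eta$.
\end{claim}
\begin{proof}
Let $e_j=\I(x_{j-1},x_j,D_j;Y_{<j})$, so that $e_1=0$. Write $w_{j+1}=(x_{j+1},D_{j+1})$. Given $(x_j,Y_{<j})$, the variable $w_{j+1}$ is independent of $(\cP_j,Y_j)$. The chain rule and \eqref{eq:copy} therefore give
\[
e_{j+1}=e_j+\I(x_j;Y_j\mid Y_{<j})\le e_j+\I(x_j;Y_j)+\I(Y_{<j};Y_j\mid x_j)\le2e_j+c.
\]
The last step uses Claim~\ref{cl:label}, and data processing: $(x_j,Y_j)$ is generated from $(x_j,D_j)$. Hence $e_j\le2^{j-1}c$. The same conditional independence, with \eqref{eq:copy}, shows that for $s\ge1$,
\[
\Ent(w_{s+1}\mid x_s)-\Ent(w_{s+1}\mid\cP_s)\le\I(w_{s+1};Y_{<s}\mid x_s)\le e_s.
\]
The claim is trivial for $j=0$ and for $l=j$. Otherwise,
\begin{align*}
\Ent(x_l\mid x_j)-\Ent(x_l\mid\cP_j)&\le\I(w_{j+1},\dots,w_l;\cP_j\mid x_j)\\
&=\sum_{s=j}^{l-1}\big(\Ent(w_{s+1}\mid x_j,w_{j+1},\dots,w_s)-\Ent(w_{s+1}\mid\cP_s)\big)\le\sum_{s=1}^ke_s\le\eta.\qedhere
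\end{align*}
\end{proof}

\paragraph{Choosing the hub.} The $k$ quantities $\I(x_k;\cP_i\mid\cP_{i-1})$, for $1\le i\le k$, sum to $\Ent(x_k\mid x_0)\le\log N$. Fix $i$ for which the quantity is at most $\frac1k\log N$. Set
\[
(u,v,D)=(x_i,x_{i-1},D_i),\qquad z=\begin{cases}x_k&\text{if $i$ is odd,}\\x_{k+1}&\text{if $i$ is even.}\end{cases}
\]
Since $k$ is odd, the walk from $u$ to $z$ has even length, and this length is at most $k-1$. By \eqref{eq:alive}, $z\notin D$. In both cases $\I(z;\cP_i\mid\cP_{i-1})\le\frac1k\log N+\eta$. For $z=x_{k+1}$ this follows from the chain rule, since
\[
\I(x_{k+1};\cP_i\mid x_k,\cP_{i-1})\le\Ent(x_{k+1}\mid x_k)-\Ent(x_{k+1}\mid\cP_k)\le\eta.
\]
The triple $(u,v,D)$ is part of $\cP_i$, so Claim~\ref{cl:markov} yields
\begin{align*}
\I(z;u,D\mid v)&\le\Ent(z\mid\cP_{i-1})+\eta-\Ent(z\mid\cP_i)\le\tfrac1k\log N+2\eta,\\
\I(z;v,D\mid u)&\le\Ent(z\mid x_i)-\Ent(z\mid\cP_i)\le\eta.
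\end{align*}
This is a $(\Lambda,T)$-hub for the original threat, with $T=\frac1k\log N+3\eta+2$. Lemma~\ref{lem:reduce} now proves case (a).

\subsection{Hubs for Every $k$}
In case (b) an ordinary random walk suffices, provided that it ends on the correct side. Let $\mu$ be a threat with endpoint law $\pi$. Put $\rho(x)=\pi(x)/m(x)$ and $T=\frac1k\log N+2$.

With probability at least $1/2$, both endpoints have $\pi\ge\frac1{4n}$, and so $\rho\in[\frac1{4n^2},1]$. Split this range into $O(\log n)$ dyadic classes. By symmetry, there are two classes, the second not above the first, that contain the first and second endpoint respectively with probability at least $1/\Lambda$, where $\Lambda=O(\log^2n)$. Let $\mu'$ be $\mu$ conditioned on this event.

Let $x_0,\dots,x_k$ be the Markov chain whose consecutive pairs are distributed alternately as the edge of $\mu'$ and as its reverse, arranged so that $x_k$ is a second endpoint. Given the chain, draw an attack $D_j$ for each step independently, from its conditional law under $\mu'$ given that edge. Each triple has law at most $\Lambda\mu$. As above, choose $i$ with $\I(x_k;\cP_i\mid\cP_{i-1})\le\frac1k\log N$, and set $(u,v,D,z)=(x_i,x_{i-1},D_i,x_k)$. By the Markov property, $\I(z;u,D\mid v)\le\frac1k\log N$ and $\I(z;v,D\mid u)=0$.

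It remains to bound $\Pr[z\in D]$. Let $\sigma$ and $\tau$ be the laws of $u$ and $z$, and put $\alpha=\frac1{4(T+1)}$. We have $\tau\le\Lambda\pi$, and always $\rho(z)\le2\rho(u)$. The event $\sigma(u)<\alpha\pi(u)$ has probability at most $\alpha$. Outside it, $\Pr[z\mid u]\le\Pr[u\mid z]\frac{\Lambda\pi(z)}{\alpha\pi(u)}$. By \eqref{eq:threat},
\begin{align*}
\Pr[z\in D]&\le\alpha+\sum_{D\ne\emptyset}\Lambda\mu(D)\sum_{z\in D}\sum_u\frac{m(u)}{\gamma\,m(D)}\Pr[u\mid z]\frac{\Lambda\pi(z)}{\alpha\pi(u)}\\
&\le\alpha+\frac{2\Lambda^2}{\alpha\gamma}\sum_{D\ne\emptyset}\mu(D)\sum_{z\in D}\frac{m(z)}{m(D)}\le\alpha+\frac{2\Lambda^2}{\alpha\gamma}.
\end{align*}
This is at most $2\alpha$ once $\gamma\ge2\Lambda^2/\alpha^2$, and $2\Lambda^2/\alpha^2=O(\log^6n)$. So we have a $(\Lambda,T)$-hub, and Lemma~\ref{lem:reduce} completes the proof of Lemma~\ref{lem:main}.\qed

\section{Light Reliable Spanners at the Girth Bound}\label{sec:metric}
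We prove Theorems~\ref{thm:odd} and~\ref{thm:all} together. If $\eps<1/n$ or $\nu<1/n$, the complete graph satisfies the claimed bounds. Otherwise we aim for stretch $(2k-1)(1+O(\eps))$ with $\Omega(1/n)\le\eps\le1/10$, and rescale $\eps$ at the end.

\subsection{A Hierarchy from the MST}
\begin{lemma}\label{lem:cells}
One can assign to each MST edge $e$, of weight $w(e)$, a power of two $s(e)\in(w(e)/2,\,4n\,w(e)]$ so that $\sum_es(e)=O(W\log n)$ and the following holds. For each integer $j$, deleting the edges with $s(e)\ge2^j$ leaves components of diameter at most $2^{j+1}$.
\end{lemma}
\begin{proof}
Root the MST, and let $h(x)$ be the weighted depth of $x$. Fix $J$ with $2^J>4nW$, and draw $\theta$ uniformly from $[0,2^J)$. An edge is \emph{cut} at level $j\le J$ if $\lfloor(h(x)+\theta)/2^j\rfloor$ differs at its two endpoints. This has probability $\min\{1,w(e)/2^j\}$, and implies that the edge is cut at all lower levels. Let $s(e)=2^j$ for the highest level $j$ at which $e$ is cut. Then $s(e)>w(e)/2$.

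With probability at least $3/4$, no edge has $s(e)>4n\,w(e)$. Each of the $O(\log n)$ permitted values of $s(e)$ contributes at most $w(e)$ to its expectation. By Markov's inequality, some $\theta$ satisfies both bounds. For $j\le J$, the depths in a component differ by less than $2^j$, so all its points are within $2^j$ of its top vertex. For $j>J$ the diameter is at most $W$.
\end{proof}

We call these components the \emph{level-$j$ cells}. The cells of all levels form a hierarchy $\cT$. If a cell $C$ first appears at level $j$, then its children are joined by $\deg(C)-1$ edges with $s(e)=2^{j-1}$. Hence $\cost(\cT)\le8\sum_es(e)=O(W\log n)$.

\subsection{Construction}
A \emph{scale} is an integer power $\Delta$ of $1+\eps$. Let $P=O(\eps^{-1}\log n)$ bound the number of scales in any interval of the form $[a,8na/\eps]$. For Theorem~\ref{thm:odd}, set $\nu_0=\nu/4$ and $\gamma=\nu/(4P)$, and use case (a) of Lemma~\ref{lem:main}. For Theorem~\ref{thm:all}, set $\nu_0=1$ and use case (b).

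Apply Lemma~\ref{lem:sample} to $\cT$ with parameter $\nu_0$, and put the skeleton in $H$. For each scale $\Delta$, let $j(\Delta)=\lfloor\log(\eps\Delta)\rfloor$. Form a graph $G_\Delta$ on the level-$j(\Delta)$ cells, where two cells are adjacent if they contain points at distance at most $\Delta$. The mass of a cell is its number of points. For each component of $G_\Delta$ with at least two cells, independently draw a set $F$ from Lemma~\ref{lem:main}, and link every pair of cells in $F$.

\subsection{Analysis}
Two points at distance at most $\Delta$ are joined by MST edges of weight at most $\Delta$, and the MST edges inside a cell of $G_\Delta$ also have weight at most $\Delta$. So the components of $G_\Delta$, as point sets, are the components of the forest of MST edges of weight at most $\Delta$. In particular, each of them lies inside one cell at every level $j$ with $2^j>4n\Delta$.

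\paragraph{Size Analysis.} Call an MST edge $e$ \emph{active} at $\Delta$ if $w(e)\le\Delta$ and $s(e)\ge2^{j(\Delta)}$. A component with $N\ge2$ cells contains $N-1\ge N/2$ active edges, and it receives at most $\Psi n^{1/k}N$ links. An active edge satisfies
\[
w(e)\le\Delta<2s(e)/\eps\le8n\,w(e)/\eps,
\]
so each edge is active at no more than $P$ scales. The size is therefore $O(\ell^2\Psi P\,n^{1+1/k})$.

\paragraph{Weight Analysis.} The cells of $G_\Delta$ have diameter at most $2\eps\Delta$, so the edges added at scale $\Delta$ have weight $O(k\Delta)$. The scales at which $e$ is active sum to $O(s(e)/\eps^2)$. Including the skeleton, the weight is $O(\ell^2\Psi k\eps^{-2}n^{1/k}\cdot W\log n)$. These are the bounds stated in both theorems.

\paragraph{Reliability Analysis.} Fix an attack $B$, and let $B'$ be the set of unsafe points. Condition on the samples $Z_C$; this fixes $B'$ and does not affect the sets $F$. Call a cell \emph{dead} if it is contained in $B'$. Consider each component, at each scale, that has at least two cells and is not entirely dead. Let $D$ be its set of dead cells, and let $S$ be given by Lemma~\ref{lem:main}. Define $B^+$ to consist of $B'$ and the points in the cells of all these sets $S$. If the service guarantee fails in any of these components, set $B^+=X$ instead.

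Since $m(S)\le\gamma\,m(D)$, we can pay for $S$ by charging $\gamma$ to each point in a cell of $D$. Suppose that $x$ is charged at scale $\Delta$, and let $j^*$ be the highest level at which the cell of $x$ is dead. Then $2^{j^*}\ge2^{j(\Delta)}>\eps\Delta/2$. Also $2^{j^*}\le4n\Delta$, because at higher levels the cell of $x$ contains its whole component, which has a safe point. Since $j^*$ does not depend on $\Delta$, the point $x$ is charged at most $P$ times. So, unless a guarantee fails, $|B^+|\le(1+\gamma P)|B'|$.

If $B=\emptyset$, then $B'=\emptyset$ and no guarantee fails. Otherwise, a union bound over at most $nP$ components gives
\[
\E|B^+|\le(1+\gamma P)(1+\nu_0)|B|+n\cdot nP\cdot n^{-10}.
\]
This is at most $(1+\nu)|B|$ for Theorem~\ref{thm:odd}, and $O(\eps^{-1}\log^7n)|B|$ for Theorem~\ref{thm:all}.

\paragraph{Stretch Analysis.} Let $u,v\notin B^+$ be distinct, and choose the scale with $\Delta/(1+\eps)<d(u,v)\le\Delta$. Their cells $C_u,C_v$ are distinct and adjacent in $G_\Delta$, and neither is in $D\cup S$. So this edge is served through a cell $C$ that is not dead. Each of $C_u,C,C_v$ contains a safe point, and hence has a sample outside $B$; fix one for each cell.

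By \eqref{eq:climb}, each of $u,v$ reaches the fixed sample of its cell within length $2^{j(\Delta)+2}\le4\eps\Delta$. Two points whose cells are $h$ hops apart in $G_\Delta$ are at distance at most $h\Delta+2(h+1)\eps\Delta$. Using the links through $C$,
\[
d_{H\setminus B}(u,v)\le(2k-1)\Delta+2(2k+1)\eps\Delta+8\eps\Delta\le(2k-1)(1+O(\eps))\,d(u,v).
\]
This proves Theorems~\ref{thm:odd} and~\ref{thm:all}.\qed

\section{Nearly Optimal Lightness at Logarithmic Stretch}\label{sec:log}
In this section we prove Theorem~\ref{thm:log}. Let $r_i=16^i$, and let $b=O(\log\log n)$ be the least integer with $16^b\ge48\log n$. We build one hierarchy, with some additional links, for each residue $a$ modulo $b$.

\subsection{Construction}
We maintain a partition of $X$ into clusters. Each cluster has a center, and its radius is the largest distance from the center to one of its points. Start with singletons, at a level $i$ where $r_i$ is smaller than every distance. Process the levels in increasing order, as follows.

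\begin{enumerate}
\item \emph{Net step.} Call a cluster \emph{small} if its radius is at most $r_i/8$. Take an $r_i$-net of the centers of the small clusters. Assign each small cluster to the net point nearest to its center, and merge the clusters assigned to the same net point. The results, centered at the net points, are the \emph{level-$i$ cells}. They have radius at most $9r_i/8$.
\item \emph{Growing step, only if $i\equiv a\pmod b$.} Two level-$i$ cells are adjacent if their centers are within $4r_i$. While unprocessed cells remain, choose one, and let $A_j$ be the set of cells within $j$ hops of it in the graph on the unprocessed cells. Take the least $j\ge1$ with $|A_{j+1}|\le2|A_j|$. Merge $A_j$ into a cluster $C$, with the center of the chosen cell. Record a link from $C$ to each cell of $A_{j+1}\setminus A_j$, and mark the cells of $A_j$ as processed.
\end{enumerate}

Let $q=|A_j|$. If $q=1$, nothing is merged or linked. Otherwise we call $C$ \emph{grown}. Then $q\ge2^j$, so $C$ has radius at most $4r_ij+9r_i/8\le6r_i\log q$, and it records at most $q$ links.

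A level-$i$ cell is small at level $i+1$, and a cluster grown at level $i$ is small by level $i+b$. So whenever $i\equiv a$, all clusters enter the net step, and the level-$i$ cells partition $X$. At such a level, the cell with center $p$ contains every point $x$ with $d(x,p)\le r_i/4$. Indeed, the center of the previous cluster of $x$ is within $3r_i/8$ of $p$, and is thus closer to $p$ than to any other net point.

Let $\cT_a$ be the hierarchy of all the clusters that occur. Apply Lemma~\ref{lem:sample} to it with parameter $\nu/b$, and take its skeleton and all recorded links. The spanner $H$ is the union over the $b$ residues.

\subsection{Analysis}
\paragraph{Size Analysis.} A grown cluster records no more links than it has children. So each hierarchy contributes $O(n\ell^2)$ edges, where $\ell=O(b\nu^{-1}\log\frac{\log n}\nu)$. Note that $b\ell^2=O(\psi)$.

\paragraph{Weight Analysis.} We show that each hierarchy contributes weight $O(\ell^2W\log n)$. We omit the factor $\ell^2$ below.

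A cluster $C$ grown from $q$ cells at level $i$ costs $O(r_iq\log q)$, including its recorded links. Let $\lambda(x)$ be the total weight of the MST edges incident to $x$, so that $\lambda(X)=2W$. Each of the $q$ cells has $\lambda$-measure at least $r_i/4$, since it contains the ball of that radius around its center, and the MST has a path from the center that leaves this ball. Order the cells $C_1,\dots,C_q$ by decreasing measure. Then $\lambda(C)/\lambda(C_h)\ge h$, and so
\[
\sum_{h=1}^q\lambda(C_h)\log\frac{\lambda(C)}{\lambda(C_h)}\ge\frac{r_i}4\log(q!)\ge\frac{r_i}8\,q\log q.
\]
The left side is defined and nonnegative for every internal node of $\cT_a$. Its sum over all of them telescopes to $\sum_x\lambda(x)\log(\lambda(X)/\lambda(x))\le2W\log n$. Hence the grown clusters cost $O(W\log n)$ in total.

A new set $C$ formed in the net step at level $i$ costs $O(r_i(\deg(C)-1))$. The values $\deg(C)-1$ sum to at most $n-1$, so the levels with $r_i\le W/n$ cost $O(W)$ together. At any other level, each small cluster is a level-$(i-1)$ cell (or an initial singleton), or a grown cluster entering its first net step. A cluster grown from $q$ cells at level $j$ enters when $r_i=O(r_j\log q)$, so this cost is covered by the preceding bound. The number of the remaining small clusters, minus one, is at most $2W/r_{i-1}$, and is at most zero when $r_{i-1}\ge W$. They therefore cost $O(W)$ at each of $O(\log n)$ levels.

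\paragraph{Reliability Analysis.} Let $B^+$ be the set of points that are unsafe in some hierarchy. By Lemma~\ref{lem:sample}, $\E|B^+\setminus B|\le b\cdot(\nu/b)|B|=\nu|B|$.

\paragraph{Stretch Analysis.} Let $u,v\notin B^+$ with $r_{i-1}<d(u,v)\le r_i$, and take $a\equiv i$. The centers of their level-$i$ cells are within $r_i+9r_i/4<4r_i$, so the cells are equal or adjacent. Say that the cell of $u$ is processed no later than that of $v$, and becomes part of $C$. Then the cell of $v$ is contained in $C$ or linked to it. A point joins at most two new sets at each level $j$, and they have diameter $O(r_j\log n)$. So both climbs in \eqref{eq:climb}, and the link between them if one is needed, have length $O(r_i\log n)=O(\log n)\cdot d(u,v)$. This proves Theorem~\ref{thm:log}.\qed

\section{Lower Bounds}\label{sec:lower}
A matching is \emph{induced} if the graph has no other edge between its endpoints. We use the theorem of Ruzsa and Szemer\'edi \cite{RS78}, based on Behrend's construction \cite{Beh46}: for every large $N$, some $N$-vertex graph has its edge set partitioned into $\Omega(N)$ induced matchings of a common size $N\cdot2^{-O(\sqrt{\log N})}$. Passing to the bipartite double cover keeps these matchings induced. We obtain a bipartite graph $G$ on a set $X$ of $n=2N$ vertices, whose edges are partitioned into $t=\Omega(n)$ induced matchings $M_1,\dots,M_t$ of size $r=n\cdot2^{-O(\sqrt{\log n})}$.

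For distinct points, let $d(u,v)$ be $1$ if $uv\in E(G)$, $2$ if $u,v$ are on the same side, and $3$ otherwise. A triangle has either three sides of length $2$, or one of length $2$ and two with lengths in $\{1,3\}$, so $d$ is a metric. Set $\nu=r/(4n)$. Recall that every spanner edge has weight at least the distance between its endpoints.

\subsection{Lower Bound for Oblivious Spanners}
\begin{proof}[Proof of Theorem~\ref{thm:lower}(1)]
Let $B_i$ consist of all the points that are not endpoints of $M_i$. Suppose that $uv\in M_i$ is not an edge of $H$, and consider a simple $u$--$v$ path in $H\setminus B_i$. Since $M_i$ is induced, its first and last edges both have $d$-length at least $2$. These edges are distinct, and the total $d$-length of the path is odd, so it is at least $5$. Hence $B_i^+$ contains $u$ or $v$.

It follows that $\E|M_i\setminus E(H)|\le\nu|B_i|\le r/4$. Summing over $i$ gives $\E|E(H)|\ge3tr/4$. Every edge has weight at least $1$ and $W\le3n$, so some graph in the support also has lightness at least $tr/(4n)$.
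\end{proof}

\subsection{Lower Bound for Deterministic Spanners}
The proof combines the same attack with the degree counting that \cite{HMO21} used for the uniform metric.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(2)]
Let $L=(tr/(4n))^{1/(k-1)}$, which is at least $2$ for large $n$. Suppose that $H$ has fewer than $rL/8$ edges. Call a point \emph{heavy} if its degree in $H$ is at least $L$. There are fewer than $r/4$ heavy points, and they meet fewer than $tr/4$ edges of $G$.

Call a pair \emph{close} if $H$ joins it by a path with at most $k-1$ edges and no heavy point. Each point is in at most $L+\dots+L^{k-1}\le2L^{k-1}$ close pairs, so there are at most $nL^{k-1}=tr/4$ of them. Thus at least half of the edges of $G$ are not close and have no heavy endpoint. Some $M_i$ contains a set $M$ of at least $r/2$ such edges.

Let $B$ consist of all the points that are not endpoints of $M$. No heavy point survives. The only surviving pairs at distance $1$ are those of $M$, and these are not edges of $H$. So for $uv\in M$, every $u$--$v$ path in $H\setminus B$ has at least $k$ edges, each of weight at least $2$. One of them changes sides, and has weight at least $3$. The path therefore has length at least $2k+1$.

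If the stretch is below $2k+1$, then $|B^+\setminus B|\ge r/2>\nu|B|$, a contradiction. Hence $H$ has at least $rL/8=n^{1+1/(k-1)}\cdot2^{-O(\sqrt{\log n})}$ edges.
\end{proof}

\end{document}
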